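\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
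\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Riemann--Hilbert representations for Sobolev orthogonal polynomials of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study polynomials orthogonal with respect to
$$\langle P,Q\rangle=\sum_{k=0}^m\int P^{(k)}Q^{(k)}\,\dd\mu_k$$
for any order $m$ and any measures $\mu_k$. Little recently found a Riemann--Hilbert problem and a Christoffel--Darboux-type formula when $m=1$ and both measures are multiples of $\ee^{-V}\dd x$, with $V$ a polynomial. We prove that a representation of this kind exists if and only if either $\mu_1,\dots,\mu_m$ are finitely supported or all the $\mu_k$ are rational modifications of one semiclassical functional. In these cases we construct a Riemann--Hilbert problem of the least possible size. In all other cases a Christoffel--Darboux formula in degree $N$ needs at least $N-4m+3$ terms. For a common weight $\ee^{-V}$ of degree $D$ the least size is $m(D-2)+2$, and in the balanced scaling regime we obtain the sine and Airy kernel limits and Plancherel--Rotach asymptotics.
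\end{abstract}

\tableofcontents

\section{Introduction}

Much of the usefulness of orthogonal polynomials comes from least squares approximation. The best approximation to a function in $L^2(\mu)$ by polynomials of degree less than $N$ is an orthogonal projection. However large $N$ may be, the Christoffel--Darboux formula writes the kernel of this projection as a sum of two products divided by $x-y$. If derivatives are to be approximated as well, the relevant projection is defined by a \emph{Sobolev inner product}
\begin{equation}\label{ip}
\langle P,Q\rangle=\sum_{k=0}^m\mu_k\big[P^{(k)}Q^{(k)}\big],\qquad m\geq1,
\end{equation}
where $\mu_k[\,\cdot\,]$ denotes integration against a measure with finite moments.

Multiplication by $x$ is then not symmetric, and both the three term recurrence and the Christoffel--Darboux formula are lost. The survey \cite{MX} singles out the second loss as the obstacle to a theory of Sobolev Fourier expansions. For ordinary orthogonal polynomials both properties are encoded in the Riemann--Hilbert problem (RHP) of Fokas, Its and Kitaev \cite{FIK}, which also underlies their asymptotic theory \cite{DKMVZ} and extends to multiple orthogonal polynomials \cite{VGK,DK}.

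The first RHP for a continuous Sobolev inner product is due to Little \cite{Little}. He takes $m=1$, $\dd\mu_0=\ee^{-V}\dd x$ and $\mu_1=\lambda\mu_0$, with $V$ a real polynomial of even degree $D\geq4$, and obtains a $D\times D$ problem and a Christoffel--Darboux-type formula. He leaves open whether one can allow higher derivatives, different potentials in different terms, or complex contours. He also points to the asymptotics in the balanced scaling regime as a goal. This article addresses all four questions.

To state the results, let $\mu_0,\dots,\mu_m$ be arbitrary linear functionals on $\C[z]$. Our only standing assumption is \emph{non-degeneracy}: $\det(\langle z^i,z^j\rangle)_{i,j=0}^{n-1}\neq0$ for all $n\geq 1$. This is automatic for positive measures on $\R$ when $\mu_0$ has infinite support. Let $P_n$ be the monic orthogonal polynomials, $h_n=\langle P_n,P_n\rangle$, and let $\Pi_N$ be the orthogonal projection onto polynomials of degree less than $N$. Put
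$$r_N=\rank\,(z\Pi_N-\Pi_Nz).$$
If $\Pi_N$ has an integral kernel $\mathbb K_N$, the commutator has kernel $(x-y)\mathbb K_N(x,y)$. Any formula $(x-y)\mathbb K_N(x,y)=\sum_if_i(x)g_i(y)$ therefore has at least $r_N$ terms.

A functional $u$ is \emph{semiclassical} if $\phi\,\partial u=\psi u$ for some polynomials $\phi\neq0$ and $\psi$. We call \eqref{ip} \emph{admissible} if at least one of the following holds.
\begin{enumerate}[label=(A\arabic*)]
\item The functionals $\mu_1,\dots,\mu_m$ are finitely supported.
\item There are a semiclassical functional $u$ and polynomials $q\neq0,q_0,\dots,q_m$ such that $q\mu_k=q_ku$ for all $k$.
\end{enumerate}
Our main results are as follows.
\begin{enumerate}[label=(\arabic*)]
\item For every admissible inner product we construct an $r\times r$ RHP, with jumps independent of $n$, whose solution $A_n$ gives $P_n=(A_n^{-1})_{22}$ and a Christoffel--Darboux-type formula from an explicit degree $n_0$ onwards (Theorems \ref{solution} and \ref{CD}).
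\item The size $r$ is optimal, and $r_N=r$ for all large $N$. If the inner product is not admissible, then $r_N\geq N-4m+3$, and there is no Riemann--Hilbert representation of any size in the sense of Definition \ref{rep} (Theorem \ref{main}). In particular, the weights $\ee^{-V_0},\dots,\ee^{-V_m}$ have one only when the polynomials $V_k$ differ by constants (Corollary \ref{potentials}).
\item Let $\mu_k=\lambda_k\ee^{-V}\dd z$ with $\lambda_0\lambda_m\neq0$, where $V$ is a complex polynomial of degree $D\geq3$ and the contour may be complex. Then the RHP lives on $D$ rays, is valid for all $n\geq m$, and has size exactly $m(D-2)+2$ (Theorem \ref{freud}). This contains the RHP and the formula of \cite{Little}, and shows that the size $D$ found there cannot be reduced.
\item In the balanced scaling regime the projection kernel has the sine and Airy limits for every regular potential. For one-cut regular potentials we find the asymptotics of $P_N$ off the support, in the bulk and at the edges (Theorem \ref{balanced}).
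\end{enumerate}

Let us relate this to earlier work. Integration by parts was used by Althammer \cite{Alt} and Brenner \cite{Bre}, extended to higher order by Sch\"afke and Wolf \cite{SW}, and applied to semiclassical weights by Marcell\'an, P\'erez and Pi\~nar \cite{MPP}. Evans et al.\ \cite{ELMMR} showed that multiplication by a non-constant polynomial can be symmetric only in case (A1), where there is also a link with matrix orthogonal polynomials \cite{DV}. The idea of cutting out the image of a differential operator by finitely many functionals, which become columns of an RHP, is Little's \cite{Little,LittleSkew}. We replace his WKB analysis by algebra with formal Laurent series, and this is what gives the generality, the optimal size and the converse. On the asymptotic side, the behaviour of $P_n$ off the real axis for $V=x^4$ and $m=1$ was found in \cite{CMM,AMPR}, and \cite{GLM} treats general exponential weights with $\lambda$ fixed.

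\subsection{Notation}

\begin{enumerate}[label=(\arabic*)]
\item $\PP=\C[z]$, and $\PP_k$ is the subspace of degree at most $k$. We write $\partial=\dd/\dd z$ and $(\nu)_k=\nu(\nu-1)\cdots(\nu-k+1)$. The transpose of $\ell=\sum\ell_j\partial^j$ is $\ell^t=\sum(-\partial)^j\ell_j$.
\item $\LL=\C((z^{-1}))\supset\C(z)$ is the field of formal Laurent series at infinity, and $\res f$ is the coefficient of $z^{-1}$ in $f$. The symbols $\deg$ and $\cO(z^k)$ refer to the highest power present.
\item For a functional $u$ on $\PP$ we set $(qu)[P]=u[qP]$, $(\partial u)[P]=-u[P']$ and $\widehat u=\sum_{k\geq0}u[z^k]z^{-k-1}$, so that $u[P]=\res(P\widehat u)$. This identifies the dual of $\PP$ with $\LL/\PP$, compatibly with $z$ and $\partial$. We call $u$ \emph{finitely supported} if it is a finite combination of point masses and their derivatives, or equivalently if $\widehat u$ is rational.
\item We use the \emph{asymptotic existence theorem} \cite[Chapter 7]{vdPS}. Suppose a vector over $\LL$ solves a linear differential system with rational coefficients and rational right hand side. Then every direction at infinity lies in an open sector on which the system has a holomorphic solution with that asymptotic expansion.
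\end{enumerate}

\section{Riemann--Hilbert representation}

\subsection{The image of the differential operator}

Since $\res f'=0$ for every $f\in\LL$, we may integrate by parts without boundary terms:
\begin{equation}\label{ibp}
\langle P,Q\rangle=\res(P\,\cL Q),\qquad \cL=\sum_{k=0}^m(-\partial)^k\,\widehat\mu_k\,\partial^k=\sum_{j=0}^{2m}\alpha_j\partial^j,\quad\alpha_j\in\LL .
\end{equation}
Define the following subspaces of $\LL$:
$$E_n=\PP+\cL\PP_{n-1},\qquad E=\PP+\cL\PP,\qquad M=\PP+\sum_j\PP\alpha_j .$$
The series $\cL z^j-j!\,\alpha_j$ is a $\PP$-linear combination of $\alpha_0,\dots,\alpha_{j-1}$. Hence $M$ is the smallest $\PP$-module containing $E$. By \eqref{ibp}, non-degeneracy gives
\begin{equation}\label{nd}
\dim E_n/\PP=n,\qquad\text{and}\qquad f\in E_n,\ f=\cO(z^{-n-1})\ \Longrightarrow\ f=0 .
\end{equation}

\begin{lemma}\label{ranklemma}
The rank of $M$ is at least $2$, with equality if and only if \eqref{ip} is admissible.
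\end{lemma}
\begin{proof}
If every $\widehat\mu_k$ were rational, $M/\PP$ would be finite dimensional, contradicting \eqref{nd}. Let $m'$ be the largest index with $\widehat\mu_{m'}\notin\C(z)$. Modulo $\C(z)$,
$$\alpha_j\equiv0\quad(j>2m'),\qquad\alpha_{2m'}\equiv(-1)^{m'}\widehat\mu_{m'},\qquad\alpha_{2m'-1}\equiv(-1)^{m'}m'\,\partial\widehat\mu_{m'}\quad(\text{if }m'\geq1).$$
So the rank is at least $2$, and it equals $2$ exactly when all the $\alpha_j$ lie in $W=\C(z)+\C(z)\widehat\mu_{m'}$. If $m'=0$ this is true, and so is (A1).

Let $m'\geq1$. If all the $\alpha_j$ lie in $W$, the last congruence shows that $W$ is stable under $\partial$. Now $\alpha_{2k}-(-1)^k\widehat\mu_k$ is a combination of derivatives of $\widehat\mu_{k+1},\dots,\widehat\mu_m$, so descending induction puts every $\widehat\mu_k$ in $W$. Clearing denominators gives (A2) with $u=\mu_{m'}$. Conversely, under (A2) the space $\C(z)+\C(z)\widehat u$ is stable under $\partial$ and contains every $\widehat\mu_k$, hence every $\alpha_j$.
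\end{proof}

From here until the end of Section \ref{sec:CD} the inner product is admissible. The module $M\cap\C(z)$ is finitely generated and contains $1$, so it equals $\sigma^{-1}\PP$ for a monic polynomial $\sigma$. The quotient of $M$ by it is finitely generated and torsion free of rank one, hence free. Choosing $S\in M$ that represents a generator, we have
$$M=\PP S\oplus\PP\sigma^{-1}.$$
For $f\in M$ let $\Psi(f)$ be the coefficient of $S$ in $f$, and put $M_k=\{f\in M:\deg\Psi(f)<k\}$. Decomposing each $\alpha_j$ gives
$$\cL Q=(\ell Q)\,S+(\widetilde\ell Q)\,\sigma^{-1}$$
for differential operators $\ell=\sum\ell_j\partial^j\neq0$ and $\widetilde\ell$ with polynomial coefficients. With $d=\max_j(\deg\ell_j-j)$ we have
$$\ell z^n=\chi(n)z^{n+d}+\cO(z^{n+d-1})$$
for a non-zero polynomial $\chi$. Let $n_0\geq0$ be the least integer such that $\chi(n)\neq0$ for all integers $n\geq n_0$. For $n\geq n_0$ the \emph{dual polynomial} $\Psi_n=\ell P_n/\chi(n)$ is monic of degree $n+d$.

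\begin{lemma}\label{image}
For $n\geq n_0$ we have $E\cap M_{n+d}=E_n$ and $E+M_{n+d}=M$. Moreover $\dim M/E=d+\deg\sigma$.
\end{lemma}
\begin{proof}
We have $\deg\ell Q\leq\deg Q+d$, with equality when $\deg Q\geq n_0$. Hence $\cL Q\in M_{n+d}$ if and only if $\deg Q<n$, and $\ell Q$ takes every degree $\geq n+d$. This proves the two identities. They give $M/E\cong M_{n+d}/E_n$. Finally $\dim M_{n+d}/\PP=n+d+\deg\sigma$ and $\dim E_n/\PP=n$.
\end{proof}

\subsection{The multiple-orthogonality characterisation}

Let $E^\perp$ be the space of linear functionals on $M$ that vanish on $E$, and write $(z\kappa)[f]=\kappa[zf]$. Set
\begin{equation}\label{size}
s=\dim\,(E+zE)/E,\qquad r=s+2 .
\end{equation}
The conditions $\kappa$ and $z\kappa$ can share one column of an RHP. To reach the least size we therefore arrange a basis of $E^\perp$ into chains, as in the Kronecker--Brunovsk\'y normal form \cite{Bru}.

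\begin{lemma}\label{chains}
There are $\kappa_1,\dots,\kappa_s\in E^\perp$ and integers $d_j\geq1$ such that the functionals $z^i\kappa_j$, $0\leq i<d_j$, form a basis of $E^\perp$. In particular $\sum_jd_j=d+\deg\sigma$.
\end{lemma}
\begin{proof}
For a subspace $\mathcal K\subset E^\perp$ put $\mathcal K'=\{\kappa\in\mathcal K:z\kappa\in\mathcal K\}$. If $\mathcal K'=\mathcal K$, then $\mathcal K$ annihilates the module generated by $E$, so $\mathcal K=0$.

We claim that $\mathcal K$ has a basis made of chains $\kappa,z\kappa,z^2\kappa,\dots$ such that deleting the last member of each chain leaves a basis of $\mathcal K'$. By induction on the dimension, take such a basis of $\mathcal K'$, and prolong each of its chains by one step. The new vectors lie in $\mathcal K$. They are independent modulo $\mathcal K'$, because a non-trivial combination $\xi$ of the old last members is not in $\mathcal K''$, which means that $z\xi\notin\mathcal K'$. Completing with chains of length one proves the claim. For $\mathcal K=E^\perp$ we have $\mathcal K'=(E+zE)^\perp$, so there are $s$ chains.
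\end{proof}

\begin{proposition}[Type II and Type I characterisations]\label{MOP}
Let $n\geq n_0$.
\begin{enumerate}[label=(\arabic*)]
\item There is a unique $f\in M$ such that $\Psi(f)$ is monic of degree $n+d$, $f=\cO(z^{-n-1})$, and $\kappa_j[z^if]=0$ for all $j$ and $0\leq i<d_j$. It satisfies $\Psi(f)=\Psi_n$.
\item $P_n$ is the only monic polynomial $P$ of degree $n$ for which there are $R_j\in\PP_{d_j-1}$ with $\res(Pf)+\sum_j\kappa_j[R_jf]=0$ for all $f\in M_{n+d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemmas \ref{image} and \ref{chains}, the first and third conditions say that $f\in\cL Q+\PP$ with $\chi(n)Q$ monic of degree $n$. The second says that $Q\perp\PP_{n-1}$ and that $f$ has no polynomial part.

(2) Since $M_{n+d}/E_n\cong M/E$, the $R_j$ exist exactly when $f\mapsto\res(Pf)$ vanishes on $E_n$, that is, when $P\perp\PP_{n-1}$.
\end{proof}

\subsection{The Riemann--Hilbert problem}

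For $f\in M$ let $\mathcal C_jf=\sum_{k\geq0}\kappa_j[z^kf]z^{-k-1}$. Then $\mathcal C_j(qf)-q\,\mathcal C_jf\in\PP$ for every polynomial $q$. Define the row vectors $\boldsymbol\Theta=(\mathcal C_jS)_{j=1}^s$ and $\boldsymbol T=(\mathcal C_j\sigma^{-1})_{j=1}^s$. Since $\mathcal C_j1=0$, the vector $\sigma\boldsymbol T$ is polynomial. Put
\begin{equation}\label{G}
G=\begin{pmatrix}1&S&\boldsymbol\Theta\\0&\sigma^{-1}&\boldsymbol T\\ \mathbf 0&\mathbf 0&\mathbb I_s\end{pmatrix},\qquad
\Lambda_n=\diag\big(z^{n+d},z^{-n},z^{-d_1},\dots,z^{-d_s}\big).
\end{equation}
The $\PP$-module $\PP^rG$ spanned by the rows of $G$ consists of the vectors
\begin{equation}\label{rows}
\boldsymbol y=\big(\Psi(f),\ f,\ \mathcal C_1f+R_1,\dots,\mathcal C_sf+R_s\big),\qquad f\in M,\quad R_j\in\PP .
\end{equation}
We first solve the problem in formal series.

\begin{lemma}\label{formal}
For $n\geq n_0$ there is a polynomial matrix $U_n$ with $U_nG=(\mathbb I+\cO(z^{-1}))\Lambda_n$. It satisfies $\det U_n=1$ and $(U_n)_{11}=\Psi_n$.
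\end{lemma}
\begin{proof}
Let $\mathcal Y$ be the space of vectors \eqref{rows} with $\boldsymbol y\Lambda_n^{-1}=\cO(1)$. This condition means that all $R_j=0$ and
$$f\in M_{n+d+1},\qquad f=\cO(z^{-n}),\qquad\kappa_j[z^if]=0\quad(0\leq i<d_j-1).$$
The space of $f\in M_{n+d+1}$ with $f=\cO(1)$ has dimension $n+d+2+\deg\sigma$. On it we are imposing $n+\sum_j(d_j-1)=n+d+\deg\sigma-s$ linear conditions, so $\dim\mathcal Y\geq r$.

Map $\mathcal Y\to\C^r$ by taking the constant term of $\boldsymbol y\Lambda_n^{-1}$. If this term vanishes, then $f\in E\cap M_{n+d}=E_n$ and $f=\cO(z^{-n-1})$, so $f=0$ by \eqref{nd}. The map is therefore bijective, and the preimages of the unit vectors are the rows of the required matrix $U_nG$. By Lemma \ref{chains}, $\det U_n=\sigma\det\Lambda_n\,(1+\cO(z^{-1}))=1+\cO(z^{-1})$, so $\det U_n=1$. The first row is identified by Proposition \ref{MOP}(1).
\end{proof}

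\begin{definition}
A \emph{lift} of $G$ consists of an oriented contour $\Sigma$, made of finitely many rays and possibly a circle, and a holomorphic matrix function $\mathcal G$ on $\C\setminus\Sigma$ with two properties. It extends continuously and invertibly to the closure of each component of $\C\setminus\Sigma$. For large $|z|$ it has the form \eqref{G}, with $S$ and $\boldsymbol\Theta$ replaced by functions having these series as uniform asymptotic expansions. Its \emph{jump matrix} is $J=\mathcal G_-^{-1}\mathcal G_+$, where $+$ and $-$ denote boundary values from the left and right.
\end{definition}

\begin{lemma}\label{lift}
There is a lift whose jump matrix on each ray has the form
$$J=\begin{pmatrix}1&w&\boldsymbol\omega\\0&1&\mathbf 0\\ \mathbf 0&\mathbf 0&\mathbb I_s\end{pmatrix}.$$
If (A1) fails, it can be chosen so that $w'=\eta w$ for a fixed rational function $\eta$, and $\ell^t\boldsymbol\omega=0$.
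\end{lemma}
\begin{proof}
Suppose (A1) fails. By the proof of Lemma \ref{ranklemma}, $\C(z)M$ is stable under $\partial$, so $S'-\eta S\in\C(z)$ for some $\eta\in\C(z)$. Next,
$$\res\big((\ell Q)\Theta_j+(\widetilde\ell Q)T_j\big)=\kappa_j[\cL Q]=0\qquad\text{for all }Q\in\PP,$$
so $\ell^t\Theta_j+\widetilde\ell^{\,t}T_j\in\PP$, and $\ell^t\Theta_j$ is rational. The asymptotic existence theorem realises $S$ and $\boldsymbol\Theta$ by solutions of these inhomogeneous equations on finitely many sectors covering a neighbourhood of infinity. If (A1) holds, use instead the Borel--Ritt theorem \cite[Chapter 7]{vdPS}, which realises any series on a sector.

Let $\Sigma$ consist of a large circle enclosing the zeros of $\sigma$, together with rays from the circle to infinity in the overlaps of the sectors. Put $\mathcal G=\mathbb I$ inside the circle, and use the chosen realisations outside. Across a ray only the first row of $\mathcal G$ changes. It changes by the difference $(0,w,\boldsymbol\omega)$ of two realisations, which solves the homogeneous equations.
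\end{proof}

\begin{rhp}\label{RHP}
Fix a lift and let $n\geq n_0$. Find an $r\times r$ matrix function $A_n$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $A_n$ is holomorphic on $\C\setminus\Sigma$ and extends continuously to the closure of each component.
\item $A_n^+=A_n^-J$ on $\Sigma$, away from the points of self-intersection.
\item $A_n(z)=(\mathbb I+\cO(z^{-1}))\Lambda_n(z)$ as $z\to\infty$.
\end{enumerate}
\end{rhp}

\begin{theorem}\label{solution}
RHP \ref{RHP} has the unique solution $A_n=U_n\mathcal G$. For large $|z|$ we have $(A_n)_{11}=\Psi_n$.
\end{theorem}
\begin{proof}
The matrix $U_n\mathcal G$ satisfies (1) and (2), and it has the asymptotic expansion $U_nG$, which gives (3). It is invertible. If $\widetilde A$ is another solution, then $\widetilde A(U_n\mathcal G)^{-1}$ is continuous across $\Sigma$, hence entire, and it tends to $\mathbb I$. Liouville's theorem finishes the proof.
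\end{proof}

\subsection{Christoffel--Darboux-type formula}\label{sec:CD}

Define
$$K_N(x,y)=\sum_{n<N}\frac{P_n(x)P_n(y)}{h_n},\qquad\mathbb K_N(x,y)=\sum_{n<N}\frac{P_n(x)\,(\ell P_n)(y)}{h_n}.$$
If $\sigma=1$ and $S=\widehat u$, then $\Pi_NF(x)=u[\mathbb K_N(x,\cdot)F]$, so $\mathbb K_N$ is the projection kernel used in \cite{Little}. In general $\Pi_N$ has further terms supported at the zeros of $\sigma$. These are included in formula \eqref{CD2} below.

\begin{theorem}\label{CD}
Let $N\geq n_0$. For large $|x|$ and $|y|$,
\begin{equation}\label{CD1}
P_N(x)=\big(A_N^{-1}(x)\big)_{22},\qquad\mathbb K_N(x,y)=\frac{\big(A_N^{-1}(x)A_N(y)\big)_{21}}{x-y}.
\end{equation}
Moreover, for every $F\in\PP$,
\begin{equation}\label{CD2}
F(x)-\Pi_NF(x)=\res_y\frac{F(y)\,\big(A_N^{-1}(x)A_N(y)\big)_{22}}{y-x},
\end{equation}
where $\res_y$ is applied to the asymptotic expansion at $y=\infty$.
\end{theorem}
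\begin{proof}
The second row of $G^{-1}$, and of $\mathcal G^{-1}$ near infinity, is $(0,\sigma,-\sigma\boldsymbol T)$. So the second row of $A_N^{-1}$ is the polynomial vector $\boldsymbol p=(0,\sigma,-\sigma\boldsymbol T)U_N^{-1}$. The first column of $A_N$ is also polynomial. We may therefore replace $A_N(y)$ by its expansion $\mathsf A(y)=U_N(y)G(y)$.

Fix $x$ and consider, as a vector of series in $y$,
$$\boldsymbol y=\frac{\boldsymbol p(y)-\boldsymbol p(x)}{y-x}\,\mathsf A(y)=\frac{(0,1,0,\dots,0)-\boldsymbol p(x)\mathsf A(y)}{y-x}.$$
The first expression shows that $\boldsymbol y$ has the form \eqref{rows} for some $f\in M$. Since $\mathsf A\Lambda_N^{-1}=\cO(1)$, the second shows that
$$\deg\Psi(f)<N+d,\qquad f=\frac1{y-x}+\cO(y^{-N-1}),\qquad\mathcal C_jf+R_j=\cO(y^{-d_j-1}).$$
The first and third statements give $f\in E_N$, so $f\in\cL Q+\PP$ with $Q\in\PP_{N-1}$. The second gives $\langle z^k,Q\rangle=x^k$ for $k<N$. Hence $Q=K_N(x,\cdot)$.

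The first entry of $\boldsymbol y$ is thus $\ell Q=\mathbb K_N(x,\cdot)$, which is the second formula in \eqref{CD1}. The second entry of $\boldsymbol y$ gives \eqref{CD2}, because $\Pi_NF(x)=\langle F,Q\rangle=\res(Ff)$. Finally take $F=z^N$ in \eqref{CD2}. The left side is $P_N(x)$. The right side is $p_2(x)$, because $y^N(\boldsymbol p(x)\mathsf A(y))_2=p_2(x)+\cO(y^{-1})$.
\end{proof}

\subsection{The converse and the optimal size}

We now drop the assumption of admissibility. To prove that no RHP exists we must say what counts as one.

\begin{definition}\label{rep}
A \emph{Riemann--Hilbert representation of size $t$} for $(P_n)$ is a sequence $(Y_n)_{n\geq n_*}$ of invertible $t\times t$ matrix functions, holomorphic off a fixed contour, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $Y_nY_N^{-1}$ extends to an entire function for all $n,N\geq n_*$.
\item $Y_n(z)=(\mathbb I+\cO(z^{-1}))\diag(z^n,z^{\nu_2(n)},\dots,z^{\nu_t(n)})$ as $z\to\infty$, where each $\nu_j(n)$ is a non-increasing sequence of integers.
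\item $(Y_n)_{11}=P_n$ for large $|z|$.
\end{enumerate}
\end{definition}

Property (1) is the usual consequence of having jumps that do not depend on $n$. Nothing is assumed about the shape of the jump matrix. The definition covers the problem of \cite{FIK}, the Type II problems of \cite{VGK} along any increasing path of multi-indices, and the inverse transpose of the problem in \cite{Little} with its first two indices exchanged. By Theorems \ref{solution} and \ref{CD}, the same operation turns our $A_n$ into a representation of size $r$.

\begin{lemma}\label{rN}
For $N\geq1$,
$$r_N-1=\dim\spn\{\Pi_N(zP_n):n\geq N\}=\dim\,(E_N+zE_N)/E_N .$$
\end{lemma}
\begin{proof}
The commutator sends $P_n$ to $0$ if $n<N-1$, to $P_N$ if $n=N-1$, and to $-\Pi_N(zP_n)$ if $n\geq N$. This gives the first equality. The middle term is the rank of the pairing $(F,Q)\mapsto\langle zF,Q\rangle=\res(Fz\cL Q)$ between $\spn\{P_n:n\geq N\}$ and $\PP_{N-1}$. The annihilator of that span in $\LL/\PP$ has dimension $N$ and contains $E_N/\PP$, so it equals $E_N/\PP$. This gives the second equality.
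\end{proof}

\begin{lemma}\label{lower}
If $(P_n)$ has a Riemann--Hilbert representation of size $t$, then $r_N\leq t$ for all $N\geq\max(n_*,1)$.
\end{lemma}
\begin{proof}
Let $\boldsymbol y_k$ be the first row of $Y_k$. For $k\geq N$ and $j\geq2$, its $j$th entry is $\cO(z^{\nu_j(N)-1})$. Given $n\geq N$, write
$$zP_n=\Pi_N(zP_n)+\sum_{k=N}^{n+1}\beta_kP_k,\qquad\boldsymbol y=z\boldsymbol y_n-\sum_{k=N}^{n+1}\beta_k\boldsymbol y_k .$$
The first entry of $\boldsymbol y$ is $\Pi_N(zP_n)=\cO(z^{N-1})$, and its $j$th entry is $\cO(z^{\nu_j(N)})$. So $\boldsymbol yY_N^{-1}$ is entire and bounded, and its first entry tends to $0$. It is therefore a constant vector with first entry $0$. It follows that $\Pi_N(zP_n)$ lies in the span of $(Y_N)_{21},\dots,(Y_N)_{t1}$, and Lemma \ref{rN} applies.
\end{proof}

\begin{theorem}\label{main}
For every non-degenerate inner product \eqref{ip} the following are equivalent.
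\begin{enumerate}[label=(\alph*)]
\item The inner product is admissible.
\item The sequence $(P_n)$ has a Riemann--Hilbert representation.
\item The sequence $(r_N)$ is bounded.
\end{enumerate}
If they hold, the least size of a representation is the number $r$ of \eqref{size}, and $r_N=r$ for all large $N$. If they fail, then $r_N\geq N-4m+3$ for all $N\geq1$.
\end{theorem}
\begin{proof}
We have shown that (a) implies (b), with size $r$, and that (b) implies (c).

Assume (a). By Lemma \ref{lower}, the claims about $r$ will follow once we show that $r_N\geq r$ for large $N$. Take $N>n_0$ so large that $E+zE_{N-1}=E+zE$. Then the natural map
$$(E_N+zE_N)/E_N\longrightarrow(E+zE)/E$$
is onto. We can also write $z\cL z^{N-1}=g+zf$ with $g\in E$ and $f\in E_{N-1}$. Then $g=z(\cL z^{N-1}-f)$ lies in $E\cap zE_N$. It does not lie in $E_N$, since $\deg\Psi(g)=N+d$. The map thus has a non-zero kernel, and Lemma \ref{rN} gives $r_N\geq s+2=r$.

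Now assume that (a) fails, so that $M$ has rank at least $3$, and let $m'$ be as in Lemma \ref{ranklemma}. Choose $\C(z)$-linear maps $\varphi_1,\varphi_2:\C(z)M\to\C(z)$ that vanish at $1$, with $\varphi_1(\alpha_{2m'})=1$, $\varphi_2(\alpha_{2m'})=0$ and $\varphi_2\neq0$. The operators $L_i=\sum_j\varphi_i(\alpha_j)\partial^j$ have rational coefficients, are non-zero, and satisfy
$$\ord L_2<\ord L_1=2m'\leq2m .$$
There are non-zero $B_1,B_2\in\C(z)[\partial]$ with $B_1L_1=B_2L_2$, $\ord B_1\leq\ord L_2$ and $\ord B_2\leq\ord L_1$. Indeed, this is a homogeneous linear system over $\C(z)$ with one more unknown than equations. Let $c\,\partial^k$ be the leading term of $B_1L_1$, so that $k\leq4m-1$. The operator
$$B=B_1zL_1-B_2zL_2=[B_1,z]L_1-[B_2,z]L_2$$
has leading term $(\ord B_1-\ord B_2)\,c\,\partial^{k-1}$, which is not zero.

Suppose that $Q\in\PP$ and $z\cL Q\in E$, say $z\cL Q\in\cL P+\PP$. Applying $\varphi_i$ gives $zL_iQ=L_iP$, so $BQ=B_1L_1P-B_2L_2P=0$. Such $Q$ therefore form a space of dimension at most $k-1\leq4m-2$. By Lemma \ref{rN}, $r_N-1\geq N-(4m-2)$. In particular (c) fails.
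\end{proof}

Lemma \ref{rN} also gives $r_N\leq N+1$. So in the non-admissible case the rank is within a constant of the largest possible value.

\begin{corollary}\label{potentials}
Let $\dd\mu_k=\ee^{-V_k}\dd x$ on $\R$, where the $V_k$ are non-constant real polynomials of even degree with positive leading coefficients. Then $(P_n)$ has a Riemann--Hilbert representation if and only if every $V_k-V_0$ is constant.
\end{corollary}
\begin{proof}
If the differences are constant, (A2) holds with $u=\mu_0$. Conversely, (A1) fails, and (A2) gives $qq_0\mu_k=qq_k\mu_0$ with $qq_0\neq0$. The function $qq_0\ee^{-V_k}-qq_k\ee^{-V_0}$ then has an entire Fourier transform and vanishing moments, so it is zero. Thus $\ee^{V_0-V_k}$ is rational, hence constant.
\end{proof}

\begin{remark}
The two earliest families in the subject are admissible. For Althammer's inner product \cite{Alt}, with weights $1$ and $\lambda>0$ on $[-1,1]$, the series $\cL Q$ represents
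$$(Q-\lambda Q'')\,\dd x+\lambda Q'(1)\delta_1-\lambda Q'(-1)\delta_{-1}.$$
Here $d=n_0=0$ and $\sigma=z^2-1$, and $\delta_1,\delta_{-1}$ form a basis of $M/E$. For $Q=1$ and $Q=z$, the element $z\cL Q-\cL(zQ)$ is congruent modulo $E$ to $-\lambda(\delta_1-\delta_{-1})$ and $-\lambda(\delta_1+\delta_{-1})$ respectively. Hence $s=2$ and the optimal size is $4$. For Brenner's inner product \cite{Bre}, with weights $\ee^{-x}$ and $\lambda\ee^{-x}$ on $[0,\infty)$, we have $d=0$ and $\sigma=z$. Lemma \ref{chains} forces $s=1$, and the optimal size is $3$.
\end{remark}

\section{Exponential weights}

Let $V(z)=\gamma z^D+\cdots$ be a complex polynomial of degree $D\geq3$. After a rotation we may assume $\gamma>0$. For $0\leq k<D$ let $\Sigma_k=\ee^{2\pi\ii k/D}[0,\infty)$, oriented outwards. Fix constants $c_k$ with $\sum c_k=0$, and consider a non-degenerate inner product with
$$\mu_i=\lambda_iu,\qquad u[P]=\sum_kc_k\int_{\Sigma_k}P\,\ee^{-V}\dd z,\qquad\lambda_i\in\C,\quad\lambda_0\lambda_m\neq0 .$$
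For even $D$ the real line corresponds to $c_0=1$, $c_{D/2}=-1$ and all other $c_k=0$. Since $\partial u=-V'u$ and $\cL1=\lambda_0\widehat u$, we may take $S=\widehat u$ and $\sigma=1$. Then
$$\ell=\sum_{i=0}^m\lambda_i(V'-\partial)^i\partial^i,\qquad d=m(D-2),\qquad\chi(\nu)=\lambda_m(D\gamma)^m(\nu)_m,\qquad n_0=m .$$
We identify $E^\perp$ with the $d$-dimensional space of functionals on $\PP$ that vanish on $\ell\PP$.

\subsection{The homogeneous problem}

The leading coefficient of $\ell$ is constant, so the solutions of $\ell F=0$ form a $2m$-dimensional space of entire functions. Let $\mathcal R_k$ be the subspace of solutions that grow at most polynomially along $\Sigma_k$. For $m=1$ these are the even Sibuya solutions of \cite{Little}, multiplied by $\ee^{V/2}$.

\begin{lemma}\label{recessive}
The space $\mathcal R_k$ has dimension $m$. Each non-zero $F\in\mathcal R_k$ has a non-zero asymptotic expansion in $\LL[\log z]$, valid in a sector around $\Sigma_k$.
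\end{lemma}
\begin{proof}
We have $\ee^{-V}\ell\,\ee^V=\sum\lambda_i(-\partial)^i(V'+\partial)^i=\ell^t$. The leading terms of $\ell z^\nu$ and $\ell^tz^\nu$ at infinity are
$$\chi(\nu)z^{\nu+d}\qquad\text{and}\qquad(-1)^m\chi\big(\nu+m(D-1)\big)z^{\nu+d}.$$
Each of these indicial polynomials has $m$ integer roots. The method of Frobenius therefore gives $m$ independent formal solutions of $\ell F=0$ in $\LL[\log z]$, and $m$ more in $\ee^V\LL[\log z]$. In either case the coefficients of the powers of $\log z$ solve a linear system with rational coefficients. So the asymptotic existence theorem realises all $2m$ formal solutions near $\Sigma_k$. The resulting solutions form a basis, and any combination involving the second group grows exponentially on $\Sigma_k$.
\end{proof}

\begin{lemma}\label{watson}
Let $y_k$ be smooth on $\Sigma_k$ with $|y_k(x)|\leq C\ee^{-c|x|^D}$ for some $c>0$. If $\sum_k\int_{\Sigma_k}x^ny_k\,\dd x=0$ for all $n\geq0$, then every $y_k$ is zero.
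\end{lemma}
\begin{proof}
For every $n$ we have
$$\Theta(z):=\sum_k\int_{\Sigma_k}\frac{y_k(x)\,\dd x}{z-x}=z^{-n}\sum_k\int_{\Sigma_k}\frac{x^ny_k(x)\,\dd x}{z-x}.$$
Take a closed sector of opening $3\pi/(2D)$ strictly between two consecutive rays. There $|\Theta(z)|\leq C'(c|z|^D)^{-(n+1)/D}\,\Gamma\big(\tfrac{n+1}D\big)$ with $C'$ independent of $n$. Choosing $n$ near $cD|z|^D$ gives $\Theta=\cO(\ee^{-c|z|^D/2})$. The opening exceeds $\pi/D$, so $\Theta\equiv0$ between the rays by the Phragm\'en--Lindel\"of principle. The Plemelj formula now gives $y_k=0$.
\end{proof}

\begin{proposition}\label{periods}
Let $\mathcal T=\{(F_0,\dots,F_{D-1})\in\prod_k\mathcal R_k:\sum_kF_k=0\}$. The formula
$$\kappa_F[P]=\sum_k\int_{\Sigma_k}PF_k\,\ee^{-V}\dd z$$
defines an isomorphism from $\mathcal T$ onto $E^\perp$. In particular $\dim\mathcal T=m(D-2)$.
\end{proposition}
\begin{proof}
Integrate by parts in $\kappa_F[\ell Q]$. The integrals vanish because $\ell^t(F_k\ee^{-V})=0$. The boundary terms at infinity vanish by Lemma \ref{recessive}, and those at $0$ cancel because $\sum F_k=0$. So $\kappa_F\in E^\perp$. The map is injective by Lemma \ref{watson}, and $\dim\mathcal T\geq mD-2m=\dim E^\perp$.
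\end{proof}

This is an instance of the duality between de Rham cohomology and rapid decay homology \cite{BE}. The dimension count replaces the growth estimates and the positivity argument of \cite{Little}, which is why complex data cause no difficulty. We next show that all chains have length one.

\begin{lemma}\label{nochains}
If $\kappa$ and $z\kappa$ both lie in $E^\perp$, then $\kappa=0$. Hence $s=d$ and every $d_j=1$.
\end{lemma}
\begin{proof}
Suppose that $\kappa=\kappa_F\neq0$ and $z\kappa=\kappa_{\widetilde F}$. Lemma \ref{watson} gives $\widetilde F_k=zF_k$. Choose $k$ with $F_k\neq0$, and let $f\in\LL$ be the coefficient of the highest power of $\log z$ in its expansion. Then $f\neq0$ and $\ell f=\ell(zf)=0$.

For $i\geq0$ let $j(i)$ be the largest $j\leq\min(i,m)$ with $\lambda_j\neq0$. If $p$ is a monic polynomial of degree $i$, then $\ell p$ has leading term $\lambda_j(D\gamma)^j(i)_j\,z^{i+j(D-2)}$ with $j=j(i)$. If $\nu\leq-1$, then $\chi(\nu)\neq0$. So the polynomial part of $f$ and its remainder are both non-zero. Normalise the former to be monic of degree $i$, and let $\beta z^\nu$ be the leading term of the latter. Comparing leading terms in $\ell f=0$ gives
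\begin{equation}\label{leading}
\nu+d=i+j(D-2),\qquad\beta\,\chi(\nu)=-\lambda_j(D\gamma)^j(i)_j,\qquad j=j(i).
\end{equation}
The same relations hold for $zf$, with $i+1$ in place of $i$ and some $\widetilde\beta z^{\widetilde\nu}$ in place of $\beta z^\nu$. The first relation shows that $\widetilde\nu\geq\nu+1$. On the other hand, the remainder of $zf$ has degree at most $\min(\nu+1,-1)$. Hence $\widetilde\nu=\nu+1\leq-1$, $\widetilde\beta=\beta$ and $j(i+1)=j$. Dividing the two versions of the second relation gives
$$\frac{\nu+1}{\nu+1-m}=\frac{i+1}{i+1-j}.$$
The left side lies in $(0,1)$ and the right side is at least $1$, a contradiction.
\end{proof}

\subsection{The Riemann--Hilbert problem on a star}

Choose a basis $F^{(1)},\dots,F^{(d)}$ of $\mathcal T$, and put $\boldsymbol F_k=(F_k^{(1)},\dots,F_k^{(d)})$.

\begin{theorem}\label{freud}
For $n\geq m$, consider RHP \ref{RHP} on $\Sigma=\bigcup_k\Sigma_k$ with
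$$J|_{\Sigma_k}=\begin{pmatrix}1&c_k\ee^{-V}&\boldsymbol F_k\,\ee^{-V}\\0&1&\mathbf 0\\ \mathbf 0&\mathbf 0&\mathbb I_d\end{pmatrix},\qquad\Lambda_n=\diag\big(z^{n+d},z^{-n},z^{-1},\dots,z^{-1}\big).$$
It has a unique solution $A_n$, and everywhere off $\Sigma$,
$$\Psi_n=(A_n)_{11},\qquad P_n=(A_n^{-1})_{22},\qquad\mathbb K_n(x,y)=-\frac1{2\pi\ii}\frac{\big(A_n^{-1}(x)A_n(y)\big)_{21}}{x-y}.$$
No Riemann--Hilbert representation of $(P_n)$ has size less than $d+2=m(D-2)+2$.
\end{theorem}
\begin{proof}
By Proposition \ref{periods} and Lemma \ref{nochains} we may take $\kappa_j=\kappa_{F^{(j)}}$. Also $\boldsymbol T=0$. Realise $S$ and $\Theta_j$ as $\sum_k\int_{\Sigma_k}y_k(x)(z-x)^{-1}\dd x$, with $y_k=c_k\ee^{-V}$ and $y_k=F_k^{(j)}\ee^{-V}$ respectively. The $y_k$ are entire and decay in sectors around $\Sigma_k$. Deforming the rays therefore shows that these functions are continuous up to $\Sigma\setminus\{0\}$ and have the required expansions uniformly. Their singular part at $0$ is $\sum_ky_k(z)\log z$, which vanishes. We thus have a lift which is of the form \eqref{G} in the whole plane. By the Plemelj formula, conjugation by $\diag(1,-2\pi\ii,\dots,-2\pi\ii)$ turns its jump matrix into $J$. Theorems \ref{solution}, \ref{CD} and \ref{main} now give all the claims.
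\end{proof}

For $m=1$ on the real line, the weights $\omega_j$ of \cite{Little} correspond to one particular basis of $\mathcal T$, once the negative half-line is reoriented.

\subsection{The balanced scaling regime}

Let $v$ be a real polynomial of even degree $D\geq4$ with positive leading coefficient, and consider
$$\langle P,Q\rangle=\sum_{i=0}^m\frac{\lambda_i}{N^{2i}}\int_\R P^{(i)}Q^{(i)}\ee^{-Nv}\dd x,\qquad\lambda_0=1,\quad\lambda_i\geq0,\quad\lambda_m>0 .$$
For $m=1$ this is the regime proposed in \cite{Little}. We compare it with the orthonormal polynomials $\pi_n$ of the weight $\ee^{-Nv}$. These satisfy $x\pi_n=a_{n+1}\pi_{n+1}+b_n\pi_n+a_n\pi_{n-1}$, and we write $\mathsf J$ for their Jacobi matrix. Put
$$\psi_n=\pi_n\ee^{-Nv/2},\qquad k_N(x,y)=\sum_{n<N}\psi_n(x)\psi_n(y),\qquad\widetilde P_N=P_N/\sqrt{h_N}.$$

The potential $v$ is \emph{regular} if its equilibrium density $\rho$ is positive inside its support and vanishes like a square root at the endpoints, and the variational inequality is strict off the support. The \emph{bulk} means a compact subset of the interior of the support, and an \emph{edge} means an $\cO(N^{-2/3})$-neighbourhood of an endpoint in $\R$. We use the following facts for regular $v$, which are consequences of \cite{DKMVZ} (see also \cite{Kui}). The convergence of the recurrence coefficients is in \cite[Section 5]{BI}.
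\begin{enumerate}[label=(F\arabic*)]
\item In the bulk, $|\psi_N|+|\psi_{N-1}|=\cO(1)$ and $k_N(x,x)=\cO(N)$. At an edge these quantities are $\cO(N^{1/6})$ and $\cO(N^{2/3})$. After rescaling by $N$ in the bulk and by $N^{2/3}$ at an edge, $k_N$ tends to the sine kernel and the Airy kernel respectively.
\item Suppose the support is a single interval $[b-2a,b+2a]$. Then $a_n\to a$ and $b_n\to b$ whenever $n/N\to1$. The zeros of $\pi_N$ accumulate only on the support. Off the support $\pi_{N-1}(z)/\pi_N(z)\to\zeta$ locally uniformly, where $z=b+a(\zeta+\zeta^{-1})$ and $|\zeta|<1$. In the bulk, with $x=b+2a\cos\theta$, $0<\theta<\pi$, and $j=0,1$,
$$\psi_{N-j}(x)=\frac{\cos(\phi_N-j\theta)}{\sqrt{\pi a\sin\theta}}+o(1),\qquad\phi_N=N\pi\int_x^{b+2a}\rho(t)\,\dd t+\frac\theta2-\frac\pi4 .$$
At the edge $b\pm2a$ we have $\psi_{N-1}=\pm\psi_N+o(N^{1/6})$.
\end{enumerate}
In the setting of (F2), let $\tau(\zeta)$ be the sum of the terms with positive exponent in the Laurent polynomial $v'(b+a(\zeta+\zeta^{-1}))$. By the Fej\'er--Riesz theorem there is a unique real polynomial $H$, with $H(0)>0$ and no zeros in $|\zeta|\leq1$, such that
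\begin{equation}\label{symbol}
\sum_{i=0}^m\lambda_i\big(\tau(\zeta)\tau(\zeta^{-1})\big)^i=H(\zeta)H(\zeta^{-1}).
\end{equation}

\begin{theorem}\label{balanced}
Let $N\to\infty$.
\begin{enumerate}[label=(\arabic*)]
\item For every $v$, uniformly for $x,y$ in compact subsets of $\R$,
$$\Big|\mathbb K_N(x,y)\,\ee^{-\frac N2(v(x)+v(y))}-k_N(x,y)\Big|\leq C\sqrt{k_N(x,x)}\,\big(|\psi_N(y)|+|\psi_{N-1}(y)|\big).$$
If $v$ is regular, the right side is $\cO(N^{1/2})$ in the bulk and at the edges. The weighted Sobolev kernel then has the same sine and Airy limits as $k_N$.
\item If $v$ is regular with support $[b-2a,b+2a]$, then
\begin{align*}
\widetilde P_N(z)/\pi_N(z)&=1/H(\zeta)+o(1)&&\text{locally uniformly off the support},\\
\widetilde P_N(x)\,\ee^{-Nv(x)/2}&=\frac{\cos\big(\phi_N+\arg H(\ee^{\ii\theta})\big)}{|H(\ee^{\ii\theta})|\sqrt{\pi a\sin\theta}}+o(1)&&\text{in the bulk},\\
\widetilde P_N(x)\,\ee^{-Nv(x)/2}&=\psi_N(x)/H(\pm1)+o(N^{1/6})&&\text{at the edge }b\pm2a .
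\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
Integration by parts gives $\int xv'\psi_n^2\,\dd x=(2n+1)/N$. Since $xv'\geq x^2-C$, the coefficients $a_n,b_n$ are bounded for $n\leq3N$. Integration by parts also shows that the matrix $\Delta$ of $N^{-1}\partial$ in the basis $(\pi_n)$ is the strictly upper triangular part of $v'(\mathsf J)$. Its entry $\Delta_{n-1,n}$ equals $n/(Na_n)$, so $a_n$ is bounded away from $0$ for $N/2\leq n\leq2N$. The Sobolev Gram matrix of $(\pi_n)$ is
$$\mathsf G=\sum_i\lambda_i(\Delta^{\mathsf T})^i\Delta^i .$$
It has bandwidth $d$, and its section on indices up to $2N$ lies between $\mathbb I$ and $C_0\mathbb I$, with $C_0>1$ independent of $N$.

(1) The polynomial $\mathbb K_N(x,\cdot)$ has degree less than $N+d$, and its coefficient along $\pi_j$ is $(\Pi_N\pi_j)(x)$. Hence
$$\mathbb K_N(x,y)=\sum_{j<N}\pi_j(x)\pi_j(y)+\sum_{j=N}^{N+d-1}(\Pi_N\pi_j)(x)\,\pi_j(y).$$
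The $L^2(\ee^{-Nv})$ norm of $\Pi_N\pi_j$ is at most its Sobolev norm, and so at most $\langle\pi_j,\pi_j\rangle^{1/2}\leq\sqrt{C_0}$. The Cauchy--Schwarz inequality gives $|\Pi_N\pi_j(x)|\,\ee^{-Nv(x)/2}\leq\sqrt{C_0k_N(x,x)}$. The recurrence bounds each $|\psi_j(y)|$ in the last sum by $C(|\psi_N(y)|+|\psi_{N-1}(y)|)$. This proves the inequality, and (F1) gives the rest.

(2) Let $\mathsf G_N$ be the section of $\mathsf G$ on indices $0,\dots,N$. Then
$$\widetilde P_N=\sum_{j=0}^Nt_j\,\pi_{N-j},\qquad t_j=(\mathsf G_N^{-1})_{N-j,N}\big/\sqrt{(\mathsf G_N^{-1})_{NN}} .$$
In the series $\mathsf G_N^{-1}=C_0^{-1}\sum_{i\geq0}(\mathbb I-\mathsf G_N/C_0)^i$, the $i$th power has bandwidth $id$ and norm at most $(1-C_0^{-1})^i$. Hence $|t_j|\leq C\varepsilon^j$ for some $\varepsilon<1$ independent of $N$, as in \cite{DMS}.

By (F2), the entries of $\mathsf G_N$, read from the bottom right corner, converge to those of the Toeplitz matrix with symbol \eqref{symbol}. Passing to the limit term by term in the series, the last column of $\mathsf G_N^{-1}$, read upwards, converges to the first column of the inverse Toeplitz matrix. That column has generating function $1/(H(0)H(\zeta))$, because the product of this function with \eqref{symbol} is $1$ plus negative powers of $\zeta$. Thus each $t_j$ converges to the $j$th Taylor coefficient of $1/H$.

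Let $\mathsf J_N$ be the $N\times N$ section of $\mathsf J$, whose eigenvalues are the zeros of $\pi_N$. The vector $(\pi_n(z)/\pi_N(z))_{n<N}$ is $a_N$ times the last column of $(z-\mathsf J_N)^{-1}$, so it is bounded on compact sets off the support. For fixed $j$, (F2) and the recurrence give $\pi_{N-j}/\pi_N\to\zeta^j$. Dominated convergence yields the first formula.

Now let $x$ lie in the bulk or at an edge. For $j\leq\log^2N$, the matrices that run the recurrence from index $N-j$ downwards converge uniformly to $\left(\begin{smallmatrix}(x-b)/a&-1\\1&0\end{smallmatrix}\right)$. On the support, the powers of this matrix grow at most linearly. Grouping the factors into blocks of a fixed large length therefore gives
$$|\psi_{N-j}(x)|\leq C\varepsilon^{-j/2}\big(|\psi_N(x)|+|\psi_{N-1}(x)|\big),\qquad j\leq\log^2N .$$
The terms with $j>\log^2N$ contribute $\cO\big(\varepsilon^{\log^2N}\sqrt{k_N(x,x)}\big)=o(1)$ to $\sum_j t_j\psi_{N-j}(x)$. For each fixed $j$, the recurrence extends the bulk formula in (F2) to $\psi_{N-j}$, and gives $\psi_{N-j}=(\pm1)^j\psi_N+o(N^{1/6})$ at the edges. Summing by dominated convergence gives the last two formulas.
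\end{proof}

For $v=x^4$ and $m=1$, the polynomial $H$ reproduces the limit of the ratio of norms computed in \cite[Proposition 1]{AMPR}, namely $H(0)^2$.

\section{Discussion}

Theorem \ref{main} separates the hypotheses of \cite{Little}. The restrictions to first derivatives, to even degree and to real data can all be removed. The requirement of a common potential cannot. Symmetric forms with cross terms $P^{(j)}Q^{(k)}$ need no separate treatment: a formally symmetric operator has even order, so subtracting leading terms one at a time puts it in the form \eqref{ibp}.

The results have three limits. First, the non-existence of a Riemann--Hilbert representation is proved in the sense of Definition \ref{rep}, where only one exponent increases with $n$. We have not excluded problems in which several exponents increase. The bound $r_N\geq N-4m+3$ does show that no problem of fixed size, whatever its normalisation, can give a formula of the shape \eqref{CD1} for the projection kernel in the non-admissible case. Secondly, as in \cite{Little}, the jump matrices contain solutions of a linear differential equation that are generally not elementary. Thirdly, Theorem \ref{balanced} gives leading order asymptotics only, and its second part is confined to one-cut potentials. It is proved from the band structure of the Gram matrix. A steepest descent analysis of the problem in Theorem \ref{freud} remains to be carried out.

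\end{document}
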